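# Which forms of $\overline M_{0,n}$ have a decomposition of the diagonal?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every $n$ and over every field, which Galois twists of $\overline M_{0,n}$ are universally $CH_0$-trivial. This happens exactly when the Picard lattice is invertible, and exactly when a Sylow 2-subgroup of the Galois group has the fixed-point pattern of a group of symmetries of a polygon. No other twist is retract rational. We also compute $H^1(G,\operatorname{Pic}\overline M_{0,n})$ for every $G\subset S_n$, and solve the rationality problem for twists by field extensions of degree $n\equiv2\pmod 4$.

## 1. Introduction

Let $F$ be a field and $E$ an étale $F$-algebra of degree $n\ge5$. Put $\Omega=\operatorname{Hom}_F(E,F^{\rm sep})$, and let $G\subset\operatorname{Sym}(\Omega)=S_n$ be the image of the absolute Galois group. Twisting $\overline M_{0,n}$ by this action gives a smooth projective variety $X_E$. If $\operatorname{char}F\ne2$, these are all the forms of $\overline M_{0,n}$ [FR, §2]. Let $M=\operatorname{Pic}\overline M_{0,n}$, with dual $M^*$.

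A $G$-lattice is *invertible* if it is a direct summand of a permutation lattice. A smooth projective variety $X$ is *universally $CH_0$-trivial* if $\deg\colon CH_0(X_K)\to\mathbb Z$ is bijective for every field extension $K/F$. This is equivalent to an integral decomposition of the diagonal, and it follows from retract rationality [CP, Prop. 1.4, Lemme 1.5].

### Previous results

Florence and Reichstein [FR] worked over infinite fields of characteristic $\neq 2$. They proved that $X_E$ is rational for odd $n$. For even $n$ they found a form that is not retract rational, provided $\operatorname{Br}(F)[2]\ne0$.

The strongest results I know for even $n$ are those of Hassett, Tschinkel and Zhang [HTZ].

- Their main theorem gives, for each even $n\ge6$, a subgroup $G\cong C_2^2$ with $H^1(G,M)=\mathbb Z/2$. This yields forms that are not retract rational over any field with a biquadratic extension.
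- They show that $H^1(G,M)$ is always $0$ or $\mathbb Z/2$, and report experiments suggesting that it vanishes for cyclic $G$.
- They prove rationality when $G$ has an odd orbit, and for certain groups preserving a partition into two halves.
- They settle $n=6$ in characteristic zero, and give partial computer results for $n=8,10$.

### New results

Let $\mathrm{Dih}_k$ be the symmetry group of a regular $k$-gon. We count $C_2^2$ as dihedral.

**Definition.** A 2-group $P\subset\operatorname{Sym}(\Omega)$ is *polygonal* if there is a homomorphism $\pi\colon P\to\mathrm{Dih}_k$, with $4\mid k$, such that a subgroup $H\subset P$ fixes a point of $\Omega$ if and only if $\pi(H)$ fixes a vertex.

The possibilities are listed explicitly in §3.2.

**Theorem A.** *For every $F$ and $E$, the following are equivalent.*

1. *$X_E$ is universally $CH_0$-trivial.*
2. *$M$ is an invertible $G$-lattice.*
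3. *A Sylow 2-subgroup of $G$ is polygonal.*

*If $G$ is a 2-group, they are also equivalent to $M$ being stably permutation.*

*If a Sylow 2-subgroup of $G\subset S_n$ is not polygonal, then no twist with group $G$ is retract rational, and the $G$-action on $\overline M_{0,n}$ over $\mathbb C$ is not stably linearizable.*

**Theorem B.** *For every $G\subset S_n$ we have $H^1(G,M^*)=0$, and*
$$H^1(G,M)=\begin{cases}\mathbb Z/2&\text{if all $G$-orbits have even length and every $g\in G$ has a cycle of odd length,}\\0&\text{otherwise.}\end{cases}$$

Fixed points count as cycles of length one. The groups in the main theorem of [HTZ] have orbits of length two, and each of their elements has a fixed point. So that theorem is a special case. The vanishing for cyclic groups also follows.

**Theorem C.** *Suppose $E$ is an algebra over an étale $F$-algebra $E_0$ of degree $1$, $2$ or $4$. Suppose that over each field factor of $E_0$ lies a field factor of $E$ of odd relative degree. Then $X_E$ is rational.*

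The case $E_0=F$ is due to [FR] and [HTZ].

**Corollary D.**

1. *Let $E$ be a field of degree $n\equiv2\pmod4$. If $E$ contains a quadratic extension of $F$, then $X_E$ is rational. Otherwise $X_E$ is not retract rational.*
2. *If $n\equiv2\pmod4$ and $G$ is a 2-group, the conditions of Theorem A are equivalent to rationality of $X_E$.*
3. *Let $E/F$ be a Galois field extension. Then $H^1(H,M)=H^1(H,M^*)=0$ for all $H\subset G$. Nevertheless, $X_E$ is universally $CH_0$-trivial if and only if the Sylow 2-subgroups of $G$ are cyclic or dihedral.*
4. *Over a finite field, every $X_E$ is universally $CH_0$-trivial, and it is rational if $8\nmid n$.*
5. *The action of $\langle(12)(34)(56)(78),(13)(24)(57)(68)\rangle$ on $\overline M_{0,8}$, left open in [HTZ, §5], is stably linearizable.*

I do not decide stable rationality in all polygonal cases. A cyclic extension of degree 8 is one case that remains. By Theorem A, neither zero-cycles nor unramified cohomology can obstruct it.

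## 2. The Picard lattice

Write $D_I=D_{I^c}$ for the boundary divisors, where $I\subset\Omega$ and $2\le|I|\le n-2$. They generate $M$, and the relations are the divisors of units on $M_{0,n}$; compare [K]. Up to constants, these units are the products $\prod_{\{i,j\}}(x_i-x_j)^{a_{ij}}$ with $\sum_ja_{ij}=0$ for all $i$. Such a unit has order $\sum_{\{i,j\}\subset I}a_{ij}$ along $D_I$.

Let $N$ be the permutation lattice on the $D_I$ with $3\le|I|\le n-3$. Sending these to $0$ and $D_{\{i,j\}}$ to $e_i+e_j$ gives the exact sequences of [HTZ, §2]:
$$0\to N\to M\to Q\to0,\qquad 0\to Q\to\mathbb Z[\Omega]\xrightarrow{\ \rm sum\ }\mathbb Z/2\to0. \tag{1}$$
The dual of $Q$ is $Q^*=\mathbb Z^\Omega\cup(\tfrac12+\mathbb Z)^\Omega$.

For $H\subset S_n$, let $\mathcal X(H)$ be the group of homomorphisms $H\to\mathbb Z/2$ vanishing on all elements that have a fixed point.

**Lemma 1.** *The map $Q^*\to Q^*/\mathbb Z^\Omega=\mathbb Z/2$ identifies $H^1(H,Q^*)$ with $\mathcal X(H)$. The sequence*
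$$(M^*)^H\to(N^*)^H\to\mathcal X(H)\to0$$
*is exact and compatible with corestriction. Moreover $H^1(H,M^*)=0$.*

*Proof.* Since $H^1(H,\mathbb Z^\Omega)=0$, the group $H^1(H,Q^*)$ embeds in $\operatorname{Hom}(H,\mathbb Z/2)$. Over the stabilizer of $i\in\Omega$, the map $Q^*\to\mathbb Z/2$ lifts to the map $Q^*\to\mathbb Z$, $f\mapsto2f_i$. So the image lies in $\mathcal X(H)$.

Let $0\ne\chi\in\mathcal X(H)$. Each $H$-orbit splits into two orbits of $\ker\chi$. Choose one of the two in each $H$-orbit, and let $I$ be their union. Then $|I|=n/2\ge3$, and $gI$ is $I$ or $I^c$ according as $\chi(g)$ is $0$ or $1$.

Let $c_I$ take the value $1$ on $D_I$, the value $-1$ on $D_{\{i,j\}}$ for $\{i,j\}\subset I$, and $0$ on all other boundary divisors. It kills the relations, so $c_I\in M^*$. Its restriction to $N$ is $H$-invariant, and $gc_I=c_{gI}$. The difference $c_{I^c}-c_I\in Q^*$ has coordinates $\frac12$ on $I$ and $-\frac12$ on $I^c$. Thus the connecting map sends $c_I|_N$ to $\chi$.

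This proves the first two claims. The last follows because $H^1(H,N^*)=0$. ∎

**Proof of Theorem B.** By (1), $H^1(G,M)$ embeds in $H^1(G,Q)$. The latter is the cokernel of $\mathbb Z[\Omega]^G\to\mathbb Z/2$, so it is $\mathbb Z/2$ if all orbits are even, and $0$ otherwise.

Suppose every element of $G$ has an odd cycle. Then no element takes a subset to its complement, so we can choose one side $I$ of each partition $\{I,I^c\}$ equivariantly. The functionals $c_I$, defined as above for all $3\le|I|\le n-3$, then split $M^*\to N^*$. Hence $M\cong N\oplus Q$ and $H^1(G,M)=H^1(G,Q)$.

Suppose instead that some $g\in G$ has only even cycles. Then restriction $H^1(G,Q)\to H^1(\langle g\rangle,Q)$ is an isomorphism, so $H^1(G,M)$ embeds in $H^1(\langle g\rangle,M)$. By periodicity and Tate duality, this last group is dual to $H^1(\langle g\rangle,M^*)=0$. ∎

## 3. Invertibility implies polygonality

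Let $P\subset S_n$ be a 2-group for which $M$ is invertible. Let $S\subset P$ be the set of elements with a fixed point. We derive four conditions on $(P,S)$ and then classify the pairs satisfying them.

### 3.1. Four conditions

Let $H\subset P$ be a subgroup with no fixed point. Let $r(H)$ be the number of index-two subgroups of $H$ that have a fixed point, and put
$$h(H)=r(H)+\dim_{\mathbb F_2}\Big(\mathcal X(H)\Big/\sum_{[H:B]=2}\operatorname{cor}_B^H\mathcal X(B)\Big).$$
Recall that, for any $t\in H\setminus B$,
$$(\operatorname{cor}_B^H\chi)(g)=\begin{cases}\chi(g^2)&g\notin B,\\ \chi(g)+\chi(tgt^{-1})&g\in B.\end{cases}\tag{2}$$

**Proposition 2.** *A subgroup of $P$ has a fixed point if and only if it is contained in $S$. For every subgroup $H\not\subset S$:*

- **(a)** *$h(H)$ is even.*
- **(b)** *If $B\lhd H$, $B\not\subset S$ and $h(B)=0$, then $h(H)=0$.*
- **(c)** *If the Frattini subgroup $\Phi(H)$ lies in $S$, then $h(H)\ne0$.*
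- **(d)** *If $A\ne A'$ are index-two subgroups of $H$ contained in $S$, then $S\cap H=A\cup A'$.*

*Proof.* We use Brauer quotients, as in [Br]. Tensor all lattices with the 2-adic integers $R$. The modules $R[P/B]$ are indecomposable, so by Krull–Schmidt $M$ is now a permutation module. For an $RH$-module $V$, put
$$V(H)=V^H\Big/\Big(2V^H+\sum_{B\subsetneq H}\operatorname{tr}_B^HV^B\Big).$$
If $V=R[Y]$ is a permutation module, then $V(H)=\mathbb F_2[Y^H]$. Hence, for permutation modules:

- $\dim V(H)\equiv\operatorname{rank}V\pmod2$;
- $V^*(H)$ is naturally dual to $V(H)$;
- $V(H)\cong V(B)(H/B)$ naturally, for $B\lhd H$;
- an element of $V^H$ that is nonzero in $V(H)$ is nonzero in $V(B)$ for all $B\subset H$.

Let $H$ be a subgroup with no fixed point. We first prove (a)–(d) with "contained in $S$" replaced by "has a fixed point".

*Computation of $Q(H)$.* The module $Q^H$ is free on the orbit sums. For each index-two subgroup $A$ with a fixed point, let $\phi_A\colon Q^H\to\mathbb F_2$ add the coefficients of the orbits isomorphic to $H/A$.

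This map kills transfers from $A$, since the coefficients of $v\in Q^A$ on $\Omega^A$ have even sum. It kills transfers from any other maximal subgroup, since such a subgroup is transitive on $H/A$.

The common kernel of the $\phi_A$ is generated by $2Q^H$, the orbit sums of length at least 4, and the sums of two isomorphic orbits of length 2. An orbit sum of length at least 4 is the transfer of half of that orbit, which has even length. A sum of two isomorphic orbits of length 2 is the transfer of some $e_i+e_j$. So the $\phi_A$ give an isomorphism $Q(H)\cong\mathbb F_2^{r(H)}$.

*Interpretation of $h$.* Consider $j_H\colon N(H)\to M(H)$. Its cokernel is $Q(H)$, because $M^B\to Q^B$ is onto for all $B$. Its kernel is dual to the cokernel of $M^*(H)\to N^*(H)$, which is $\mathcal X(H)/\sum\operatorname{cor}\mathcal X(B)$ by Lemma 1. Therefore
$$h(H)=\dim\ker j_H+\dim\operatorname{coker}j_H.$$

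(a) We get $h(H)\equiv\operatorname{rank}M-\operatorname{rank}N=n\equiv0\pmod2$.

(b) If $j_B$ is an isomorphism, so is its Brauer quotient $j_H$.

(c) We adapt the localization argument of equivariant cohomology. Put $\Phi=\Phi(H)$ and $\bar H=H/\Phi$. Let $e\in H^*(\bar H,R)$ be the product of the Bocksteins of all nonzero homomorphisms $\bar H\to\mathbb Z/2$. Put
$$\mathcal H(V)=H^*(\bar H,V^\Phi)[e^{-1}].$$
The class $e$ restricts to zero on each proper subgroup of $\bar H$. For $B\subsetneq H$ we have $R[H/B]^\Phi\cong R[H/B\Phi]$ and $B\Phi\ne H$. So $\mathcal H(R[H/B])=0$, and in particular $\mathcal H(R[\Omega])=0$.

Suppose $h(H)=0$. Let $N_0$ and $M_0$ be the summands of $N$ and $M$ spanned by the $H$-fixed basis vectors. The composite $N_0\to N\to M\to M_0$ reduces modulo 2 to $j_H$, so it is an isomorphism. Hence $\mathcal H(N)\to\mathcal H(M)$ is an isomorphism.

Both sequences (1) stay exact on $\Phi$-invariants, the second because $\Phi$ has a fixed point. We obtain $\mathcal H(Q)=0$ and then $H^*(\bar H,\mathbb F_2)[e^{-1}]=0$. This is impossible, since $e$ has nonzero image in the polynomial ring $H^*(\bar H,\mathbb F_2)$.

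(d) Choose orbits $\{1,2\}\cong H/A$ and $\{3,4\}\cong H/A'$. Let $f\in M^H$ be the class of a fibre of the map to $\overline M_{0,4}$ that remembers these four points. Then
$$f=\sum_{I\cap\{1,2,3,4\}=\{1,3\}}D_I .$$
Its image in $Q$ is $e_1+e_2+e_3+e_4$, which is nonzero in $Q(H)$.

Let $A''$ be the third index-two subgroup containing $A\cap A'$. Then $f$ is nonzero in $M(H)$, hence in $M(A'')$. The elements of $A''\setminus(A\cap A')=H\setminus(A\cup A')$ act on the four points as $(12)(34)$. So $A''$ permutes the summands of $f$. It must fix some summand $D_I$, since otherwise $f$ would be a sum of proper transfers. Every element of $H\setminus(A\cup A')$ then exchanges $I$ and $I^c$, and so has no fixed point.

Finally, suppose some subgroup contained in $S$ has no fixed point, and take a minimal one. It is not cyclic, so it has two index-two subgroups, both with fixed points. This contradicts (d). ∎

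### 3.2. The classification

Consider abstract pairs $(P,S)$, where $P$ is a finite 2-group and $S$ is a nonempty conjugation-invariant union of subgroups. Define $\mathcal X$, $r$ and $h$ as before, reading "has a fixed point" as "lies in $S$". Call the pair *polygonal* if
$$S=\{g:\pi(g)\text{ fixes a vertex}\}$$
for some $\pi\colon P\to\mathrm{Dih}_k$ with $4\mid k$.

For $H\subset P$ put
$$K(H)=\{x\in H: x(S\cap H)=S\cap H\}.$$
This is a subgroup contained in $S$, and it is normalized by $N_P(H)$. Write $\bar H=H/K(H)$, and let $\bar S$ be the image of $S\cap H$. The pair $(H,S\cap H)$ is polygonal exactly in the following cases:

- **(α)** $\bar H$ is cyclic or dihedral, and $\bar S=\{1\}$.
- **(β)** $\bar H\cong C_2^2$ and $|\bar S|=3$. Equivalently, $S\cap H$ is the union of two distinct index-two subgroups.
- **(γ)** $\bar H$ is nonabelian dihedral, and $\bar S$ consists of $1$ and one or both classes of reflections.

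Indeed, suppose $\pi(H)$ contains no reflection through a vertex, or is generated by one such reflection. Then we are in case (α). Otherwise $\pi(H)$ contains a vertex reflection and the half-turn. Their product is again a vertex reflection, since $4\mid k$. This gives (β) or (γ). Here $K(H)=\ker\pi$, because $|\pi(S\cap H)|$ is odd.

Conversely, cyclic groups act by rotations, and each listed dihedral pair of order $2j$ is realized on a $j$-gon or a $2j$-gon with the number of sides divisible by 4.

The list shows that for a polygonal $H$ and a central element $z\in H$:

- **(P1)** If $z\in S\setminus K(H)$, then $H$ has type (β).
- **(P2)** If $z\notin S$, then $K(H)=\{x\in S\cap H:xz\notin S\}$.

**Proposition 3.** *A pair $(P,S)$ satisfying (a)–(d) is polygonal.*

*Proof.* The conditions pass to subgroups. They also pass to $(P/K,S/K)$, where $K=K(P)$. To see this, let $K\subset H\not\subset S$. Every index-two subgroup of $H$ contained in $S$ contains $K$. If a maximal subgroup $B$ of $H$ does not contain $K$, then each $\chi\in\mathcal X(B)$ extends to $H=BK$, so its corestriction is zero. Thus $h(H/K)=h(H)$. Also $\Phi(H/K)=\Phi(H)K/K$ lies in $S/K$ exactly when $\Phi(H)\subset S$.

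Take a counterexample of minimal order. Then $K(P)=1$, $P\ne S$, and all proper subgroups are polygonal.

**Case 1: $P$ is nonabelian.** Choose a central involution $z\in[P,P]$. It lies in every maximal subgroup.

Suppose $z\in S$. As $K(P)=1$, there is $y\in S$ with $zy\notin S$. A maximal subgroup $H$ containing $y$ has type (β), by (P1). Conjugation by $P$ fixes two distinct nontrivial elements of $\bar H\cong C_2^2$, namely the image of $z$ and the unique element outside $\bar S$. So $\bar H$ is central of index two in $P/K(H)$, and this quotient is abelian. Hence $z\in K(H)$, contradicting $zy\notin S$.

Thus $z\notin S$. Suppose $K(H)\ne1$ for some maximal subgroup $H$. Being normal in $P$, the group $K(H)$ contains a central element $x\ne1$ of $P$. We have $x\in S$ and $xz\notin S$. For any $y\in S$, the subgroup $B=\langle x,y,z\rangle$ is abelian, hence proper. By (P2), $x\in K(B)$, so $xy\in S$. This gives $x\in K(P)$, a contradiction.

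So all maximal subgroups are cyclic or dihedral. We claim that $P$ is dihedral or $Q_8$. This is clear if $|P|=8$, so let $|P|\ge16$. A noncyclic abelian normal subgroup would be $C_2^2$. Its centralizer, of index at most two, would contain a noncyclic abelian subgroup of order 8, which is impossible. A nonabelian 2-group whose abelian normal subgroups are all cyclic is dihedral, semidihedral or generalized quaternion [G, Thm. 5.4.10]. The last two have a generalized quaternion maximal subgroup. This proves the claim.

If $P$ is dihedral, then $z\notin S$ implies that $S$ contains no nontrivial rotation. So the pair has type (α) or (γ).

If $P=Q_8$, then $S=\{1\}$. Formula (2) gives $h(C_4)=0$ and $h(Q_8)=2$, contradicting (b).

**Case 2: $P$ is abelian.** Now (2) reads $(\operatorname{cor}\chi)(g)=\chi(g^2)$, and proper subgroups have type (α) or (β).

Suppose $S$ is a subgroup. Then $S=K(P)=1$, and $P$ is neither cyclic nor $C_2^2$. So $P$ contains $C_2^3$ or $C_4\times C_2$. These have $h=3$ and $h=1$ respectively, contradicting (a). Thus $S$ is not a subgroup.

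Suppose $S$ lies in a maximal subgroup $H$. Then $H$ has type (β), and $K(H)\subset K(P)=1$. Thus $H=\langle S\rangle\cong C_2^2$ and $r(P)=0$. The group $\mathcal X(P)$ is generated by the character with kernel $H$. A corestriction from a maximal subgroup $B$ vanishes on $B$, so it can be nonzero only if $B=H$. But $\mathcal X(H)=0$. Hence $h(P)=1$, contradicting (a).

So $S$ generates $P$, and $h(P)=r(P)$. If $r(P)\ge2$, then $P$ has type (β) by (d). Therefore (a) gives $h(P)=r(P)=0$. We will show that $\Phi(P)\subset S$, contradicting (c).

Let $A$ be maximal among the subgroups contained in $S$. Its index is at least 4. Taking a suitable power of an element of $S\setminus A$, we find $y\in S\setminus A$ with $y^2\in A$. Let $H$ be a maximal subgroup of $P$ containing $\langle A,y\rangle$.

By maximality of $A$, the set $S\cap H$ is not a subgroup, so it is the union of two index-two subgroups of $H$. One of them contains $A$ and hence equals $A$. Write $S\cap H=A\cup A'$. In particular $[P:A]=4$.

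If $P/A\cong C_2^2$, then $\Phi(P)\subset A$. Otherwise some $x\in S$ generates $P/A\cong C_4$. Then $x^2\in(S\cap H)\setminus A\subset A'$. The group $A'$ also contains the squares of all elements of $A$, so $\Phi(P)\subset A'$. In both cases $\Phi(P)\subset S$. ∎

A subgroup of $\mathrm{Dih}_k$ all of whose elements fix vertices has order at most two, so it fixes a vertex. Propositions 2 and 3 therefore give:

**Corollary 4.** *If $M$ is invertible for a 2-group $P\subset S_n$, then $P$ is polygonal.*

## 4. Rationality constructions

We use the notation $X_A$ for any étale algebra $A$ of degree at least 3. This variety is birational to $(R_{A/F}\mathbb P^1)/\mathrm{PGL}_2$.

**Lemma 5.** *If there is a homomorphism of étale $F$-algebras $A\to B$, then $X_{A\times B}$ is birational to $X_A\times\mathbb P^{\deg B}$.*

*Proof.* Let $C$ be the universal conic over $K=F(X_A)$. The generic fibre of the forgetful map $X_{A\times B}\to X_A$ is birational to $R_{B_K/K}(C_{B_K})$. The marking is an $A_K$-point of $C$, and it gives a $B_K$-point. So $C_{B_K}\cong\mathbb P^1_{B_K}$, and the fibre is rational. ∎

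**Proof of Theorem C.** The first step is a variant of the construction in [FR, §6].

Let $L'=L(\theta)$ be a separable field extension of degree $2j+1\ge3$. Let $\mathbb P^{2j+1}_L$ be the space of pairs $(u,v)$ of polynomials of degree at most $j$, up to a common scalar. Consider the $\mathrm{PGL}_2$-equivariant map
$$\mathbb P^{2j+1}_L\dashrightarrow R_{L'/L}\mathbb P^1,\qquad (u,v)\mapsto[u(\theta):v(\theta)].$$
Its fibres are given by linear equations. If $(u',v')$ solves the equations for the image of a general pair $(u,v)$, then $uv'-u'v$ has $2j+1$ roots. So it vanishes, and the two pairs are proportional. The map is therefore birational.

Writing the $2\times(j+1)$ coefficient matrix as $(g\mid gT)$ identifies the source, equivariantly and birationally, with $\mathrm{PGL}_2\times\mathbb A^{2j-2}$. The variety $(\mathbb P^1_L)^{2j+1}$ has the same description. Taking Weil restrictions to $F$, we may thus replace a factor $L'$ of $E$ by $L^{2j+1}$ without changing the birational type of $X_E$.

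So we may assume that $E=E_0\times E_1$, where $E_1$ is an $E_0$-algebra. There are three cases.

*$E_0$ has degree 4.* The genus-zero curve $X_{E_0}$ has a boundary divisor of degree 3, so it is rational. Apply Lemma 5.

*$E_0$ has a factor $F$.* Write $E=F\times E'$, and put the rational marked point at infinity. Dividing by the affine group shows that $X_E$ is birational to $\mathbb P(E'/F\cdot1)$.

*$E_0$ is a quadratic field.* Write $\Omega=\{a,b\}\sqcup\Omega_a\sqcup\Omega_b$, where $\Omega_a$ and $\Omega_b$ are the points of $E_1$ above $a$ and $b$. Normalize the marked points so that $p_a=0$ and $p_b=\infty$. The cross-ratios $p_i/p_j$, for $i\in\Omega_a$ and $j\in\Omega_b$, identify $M_{0,n}$ birationally with the cone of rank-one matrices. The group $G$ permutes these coordinates. Hence $X_E$ is birational to a $\mathbb G_m$-torsor over the Weil restriction from $E_0$ of a projective space, and it is rational. ∎

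## 5. Zero-cycles on dihedral twists

**Proposition 6.** *Let $k=2m\ge6$. Every twist of $\overline M_{0,k}$ by a homomorphism $\rho\colon\operatorname{Gal}(F^{\rm sep}/F)\to\mathrm{Dih}_k\subset S_k$ is universally $CH_0$-trivial.*

We embed the moduli space in a space of polygons with monodromy, the "twisted polygons" of [OST]. The blow-up along the locus of trivial monodromy has an equivariant stratification by linear pieces, and this controls the zero-cycles on the centre.

*Proof.* We may assume that $\operatorname{char}F=0$. Indeed, a field of positive characteristic is the residue field of a complete discrete valuation ring of characteristic zero, and $\rho$ lifts to that ring. Universal $CH_0$-triviality specializes in smooth projective families [CP, Thm. 1.12]; the zero-cycle of degree one required there is itself obtained by specialization.

We use a form of the Chow–Künneth property; compare [T]. Say that an $F$-scheme $V$ of finite type has property $(*)$ if $CH_*(V)\to CH_*(V_K)$ is onto for every regular field extension $K/F$.

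Affine spaces, projective spaces and line bundles on projective spaces over finite extensions of $F$ have $(*)$. By the localization sequence, $(*)$ passes to open subsets. It also holds for $V$ if it holds for a closed subset and its complement.

**Step 1: a compactification.** Let $W\subset(\mathbb P^1)^k$ consist of the tuples in which no point occurs $m$ or more times. Let $\overline Z$ be Hassett's moduli space of weighted stable rational curves with $k$ points of weight $1/(m-1)$ [H]. It is smooth, projective and $S_k$-equivariantly birational to $\overline M_{0,k}$. The locus of smooth curves is $Z=W/\mathrm{PGL}_2$, and $W\to Z$ is a torsor.

A tail of a stable curve carries at least $m$ marked points. So each singular curve has two components with $m$ points each. Thus $\overline Z\setminus Z$ is the disjoint union, over the partitions $\{I,I^c\}$ with $|I|=m$, of the divisors
$$\mathbb P(F^I/F)\times\mathbb P(F^{I^c}/F).$$
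After twisting, each component is $R_{L/F'}\mathbb P^{m-2}$, with $F'/F$ finite and $L/F'$ quadratic étale. It is universally $CH_0$-trivial over $F'$.

**Step 2: polygons with monodromy.** Consider pairs $((p_i)_{i\in\mathbb Z},g)$ with $p_i\in\mathbb P^1$ and $g\in\mathrm{PGL}_2$, such that
$$p_{i+k}=gp_i\quad\text{and}\quad(p_{i+1},\dots,p_{i+k})\in W\qquad\text{for all }i.$$
They form an open subset of $W\times\mathrm{PGL}_2$. Let $Y$ be its quotient by $\mathrm{PGL}_2$, which acts on $g$ by conjugation. Then $Y$ is open in a $\mathbb P^3$-bundle over $Z$, so it is smooth and quasi-projective.

The maps $((p_i),g)\mapsto((p_{i+1}),g)$ and $((p_i),g)\mapsto((p_{-i}),g^{-1})$ define an action of $\mathrm{Dih}_k$ on $Y$. Indeed, the shift by $k$ is the action of $g$, which is trivial on the quotient. The locus $g=1$ is a copy of $Z$, of codimension 3, with its usual action.

Let $\widetilde Y$ be the blow-up of $Y$ along $Z$. It parametrizes triples $((p_i),g,\xi)$ modulo $\mathrm{PGL}_2$, where $\xi$ is a two-dimensional space of $2\times2$ matrices containing $1$ and a lift of $g$. Such a $\xi$ is a subalgebra, so it also contains a lift of $g^{-1}$. The lifted action of $\mathrm{Dih}_k$ leaves $\xi$ unchanged.

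**Step 3: the twist ${}^\rho\widetilde Y$ has $(*)$.** Call $i\in\mathbb Z$ *special* if $p_i$ is a common eigenline of $\xi$. This condition is $k$-periodic. At most $2m-2$ residues are special, so non-special indices exist. An *arc* is a pair $e=(i,j)$ of successive non-special integers $i<j$, taken modulo translation by $k$. There are two conjugacy classes of subalgebras $\xi$.

*(i) $\xi$ is not semisimple.* Normalize $\xi$ so that its eigenline is $\infty$. Then $g$ is a translation, and the remaining coordinate changes are $x\mapsto cx+d$. Fixing the set of special indices defines a stratum.

On this stratum put $y_e=p_j-p_i$. These numbers determine $g$, which is translation by $\sum y_e$. They also determine the non-special points up to a common translation. They are not all zero, because the $p_i$ take at least three values. So the stratum is open in $\mathbb P(V)$, where $V$ is the vector space with coordinates $y_e$.

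*(ii) $\xi$ is semisimple.* Normalize $\xi$ so that its eigenlines are $0$ and $\infty$. Then $g$ is a dilation, and the remaining coordinate changes are $x\mapsto cx^{\pm1}$. The ratios $z_e=p_j/p_i$ determine $g$, and they determine the non-special points up to a common dilation.

Define a stratum by fixing:

- the set of special indices;
- its unordered division into the two classes $p_i=0$ and $p_i=\infty$, which may be empty;
- the set of arcs with $z_e=-1$.

For the other arcs put $y_e=(z_e-1)/(z_e+1)$, and let $V$ be the vector space with these coordinates. The change $x\mapsto1/x$ replaces $y$ by $-y$.

If special indices exist, we remove this ambiguity by choosing which class lies at $0$. The stratum is then open in $V$. If there are none, then $y\ne0$, again because the $p_i$ take at least three values. The stratum is then open in $(V\setminus0)/\pm1$, which is the complement of the zero section in $\mathcal O_{\mathbb P(V)}(-2)$.

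In every case, the stabilizer of the stratum in $\mathrm{Dih}_k$ acts through a *linear* representation on $V$. It permutes the arcs, and reversing an arc changes the sign of $y_e$. In case (ii) with special indices, this representation is tensored with the sign character that records whether the two classes are exchanged.

By Hilbert's Theorem 90, the twist of an orbit of strata is therefore a disjoint union of open subsets of affine spaces, projective spaces, or line bundles on projective spaces, over finite extensions of $F$. So it has $(*)$.

The locus (i) is closed. Within each of (i) and (ii), filter by the number of special residues. In (ii), filter further by the number of arcs with $z_e=-1$. This gives an invariant filtration of $\widetilde Y$ by closed subsets, whose successive differences are disjoint unions of strata. Hence ${}^\rho\widetilde Y$ has $(*)$.

**Step 4: conclusion.** Let $q\colon\mathcal E\to{}^\rho Z$ be the exceptional divisor of ${}^\rho\widetilde Y$. It is the projectivization of the normal bundle. For any $K/F$, consider
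$$CH_1({}^\rho\widetilde Y_K)\to CH_0({}^\rho Z_K),\qquad\gamma\mapsto q_*(\mathcal E\cdot\gamma).$$
This map commutes with field extension. It is onto, because a line in the fibre over a closed point $x$ maps to $-[x]$.

By Step 3, $CH_0({}^\rho Z)\to CH_0({}^\rho Z_K)$ is therefore onto for every regular $K/F$. By Step 1 and localization, the same holds for ${}^\rho\overline Z$.

Take $K=F({}^\rho\overline Z)$. The generic point is then rationally equivalent to a zero-cycle defined over $F$. This is a decomposition of the diagonal, so ${}^\rho\overline Z$ is universally $CH_0$-trivial. That property is a stable birational invariant of smooth projective varieties [Fu, Ex. 16.1.11 and Thm. 3.3]. ∎

## 6. Proofs of Theorem A and Corollary D

**Proof of Theorem A.**

(1)⇒(2). This implication is standard. Put $X=X_E$ and $d=\dim X$. Write $\Delta_X=z\times X+\Gamma$ in $CH_d(X\times X)$, where $z$ is a zero-cycle and $\Gamma$ is supported on $X\times D$ for a divisor $D$.

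Let these correspondences act on line bundles over $F^{\rm sep}$. The term $z\times X$ acts as zero. So the identity of $M$ factors equivariantly through the permutation lattice $CH_{d-1}(D_{F^{\rm sep}})$. Taking invariants under the kernel of $\operatorname{Gal}(F^{\rm sep}/F)\to G$ shows that $M$ is an invertible $G$-lattice.

(2)⇒(3). This is Corollary 4.

(3)⇒(1). First let $G$ be a polygonal 2-group, with $\pi\colon G\to\mathrm{Dih}_k$. Replacing $k$ by $3k$ does not change which subgroups fix a vertex, so assume $k\ge12$. Let $E'$ be the étale algebra defined by the action on the vertices.

The stabilizer of any point of $\Omega$ fixes a vertex, and the stabilizer of any vertex fixes a point of $\Omega$. So there are homomorphisms $E\to E'$ and $E'\to E$. By Lemma 5, both $X_E$ and $X_{E'}$ are stably birational to $X_{E\times E'}$. Proposition 6 now gives (1).

For general $G$, let $F^{(p)}$ be the fixed field of a Sylow $p$-subgroup in the splitting field of $E$. Over $F^{(2)}$, the variety $X_E$ is universally $CH_0$-trivial by the previous case. For odd $p$, all factors of $E\otimes F^{(p)}$ have odd degree, so $X_E$ is rational over $F^{(p)}$ by Theorem C.

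By restriction and corestriction, the kernel and cokernel of $\deg\colon CH_0((X_E)_K)\to\mathbb Z$ are killed by $[F^{(p)}:F]$ for every $p$. These degrees have greatest common divisor 1, which proves (1).

*Stably permutation lattices.* Let $G$ be a polygonal 2-group, with $E'$ as above. By a result of Gibney and Keel [C, §1], $\operatorname{Pic}\overline M_{0,k}$ has a basis consisting of the $D_I$ for which $I$ is not a set of consecutive vertices. This basis is permuted by $\mathrm{Dih}_k$. The geometric Picard lattices of stably birational smooth projective varieties become isomorphic after adding permutation lattices [CS, Prop. 2.A.1]. Hence $M$ is stably permutation. Conversely, stably permutation lattices are invertible.

*The last assertion.* Retract rationality implies (1). Stable linearizability implies that $M$ is stably permutation [BP, Prop. 2.5], and then Corollary 4 applies. ∎

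**Proof of Corollary D.** Suppose $n\equiv2\pmod4$, and let $P\subset S_n$ be a polygonal 2-group with no fixed point. It has an orbit of length two. By the list in §3.2, the set $S$ is then either an index-two subgroup $A$, or a union $A\cup A'$ of two such subgroups.

(1) If $E$ has a quadratic subfield, Theorem C applies. Conversely, suppose $X_E$ is retract rational. Then a Sylow 2-subgroup $P$ is polygonal. It has no fixed point, since $G$ is transitive of even degree. Any index-two subgroup of $P$ that fixes a point is a Sylow subgroup of the stabilizer of that point.

Suppose $S=A\cup A'$ with $A\ne A'$. Then $A$ and $A'$ are conjugate in $G$. They are normal in $P$, so by Burnside's lemma they are conjugate in $N_G(P)$. But $N_G(P)/P$ has odd order and cannot exchange them. Thus $S=A$.

The character $\chi\colon P\to\mathbb Z/2$ with kernel $S$ takes equal values on $G$-conjugate elements. By the transfer formula, $\operatorname{cor}_P^G\chi$ restricts on $P$ to $[G:P]\chi=\chi$. This nonzero character of $G$ vanishes on a Sylow 2-subgroup of a point stabilizer, hence on the whole stabilizer. So it defines a quadratic subfield of $E$.

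(2) Let $G$ be polygonal. If it has a fixed point, apply Theorem C with $E_0=F$. Otherwise let $E_0$ be the quadratic field defined by $A$, or the product of the two quadratic fields defined by $A$ and $A'$. These fields are factors of $E$, and every factor of $E$ contains one of them. So Theorem C applies. The converse is part of Theorem A.

(3) Here $G$ acts freely on $\Omega$. A subgroup of odd order has odd orbits, and a subgroup of even order contains an involution with no fixed point. Apply Theorem B. A freely acting 2-group has $S=\{1\}$, so it is polygonal exactly when it is cyclic or dihedral.

(4) Here $G$ is cyclic, and cyclic 2-groups are polygonal. Let $2^v$ be the largest power of 2 dividing the degrees of all field factors of $E$. If $8\nmid n$, then $v\le2$. Apply Theorem C with $E_0$ the extension of $F$ of degree $2^v$.

(5) Let $V$ be a faithful complex representation of this group $G$. The twist by the extension $\mathbb C(V)/\mathbb C(V)^G$ has $E=E_0\times E_0$, where $E_0=\mathbb C(V)$ has degree 4. It is rational by Theorem C. So $\overline M_{0,8}\times V$ is equivariantly birational to $\mathbb A^5\times V$, with trivial action on $\mathbb A^5$. By the no-name lemma, it is also equivariantly birational to $\overline M_{0,8}\times\mathbb A^{\dim V}$, with trivial action on the second factor. ∎
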